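\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{{\vec n}}
\newcommand{\B}{\mathcal B}
\newcommand{\ic}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Strong Szeg\H{o} Theorem for Angelesco and Nikishin Systems]{The Strong Szeg\H{o} Theorem for Angelesco and Nikishin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A21, 47B35, 60B20}

\begin{abstract}
We find the asymptotics of the block Hankel moment determinants of Angelesco and Nikishin systems along regular ray sequences, with the constant factor in closed form. The logarithms of the densities are only required to lie in $H^{1/2}$, and this condition cannot be relaxed. For uniformly Szeg\H{o} measures, the determinants factor asymptotically into ordinary Hankel determinants.
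\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hankel Determinants}

Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments. Its $n$-th \emph{Hankel determinant}
\begin{equation}\label{Hankel}
H_n(\mu):=\det\Big(\int x^{k+l}d\mu(x)\Big)_{k,l=0}^{n-1}=\frac1{n!}\int\prod_{k<l}(x_k-x_l)^2\prod_{k=1}^nd\mu(x_k)
\end{equation}
is the product of the squared norms of the first $n$ monic orthogonal polynomials. Strong asymptotics of these norms determines $\log H_n(\mu)$ only up to $o(n)$. Finding $H_n(\mu)$ up to a factor $1+o(1)$ is a finer problem. We recall its solution for one measure and then turn to systems of measures.

We write $\nu(f):=\int fd\nu$ and denote by $\nu'$ the density of the absolutely continuous part of $\nu$. The logarithmic potential and energy are
\[
V^\nu(z):=-\int\log|z-x|\,d\nu(x),\qquad I(\nu_1,\nu_2):=\nu_2(V^{\nu_1}),\qquad I(\nu):=I(\nu,\nu).
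\]
A compactly supported signed measure of finite energy and total mass zero is called \emph{neutral}. On neutral measures $I$ is an inner product; see \cite{ST} for this and other standard facts of potential theory.

Let $\omega_\Delta$ be the arcsine distribution of an interval $\Delta$. A measure $\mu$ is \emph{Szeg\H{o}} on $\Delta$ if $\log\mu'\in L^1(\omega_\Delta)$. Suppose that $\Delta$ is the convex hull of the support of $\mu$. Following \cite{ADY}, we call $\mu$ \emph{uniformly Szeg\H{o}} on an interval $S\subseteq\Delta$ if it is Szeg\H{o} on $S$ and $\log\mu'\circ l_n\to\log\mu'$ in $L^1(\omega_S)$ for all affine maps $l_n:S\to\Delta$ that tend to the identity. This is the case whenever $\log\mu'\in L^p(\Delta)$ for some $p>2$.

\subsection{The Strong Szeg\H{o} Theorem}

Let $T_k^\Delta$ be the Chebyshev polynomials of $\Delta$, normalized to have maximum $1$ there, and put $\nu_k^\Delta:=\sqrt k\,T_k^\Delta\omega_\Delta$, $k\geq1$. These measures satisfy $2I(\nu^\Delta_k,\nu^\Delta_l)=\delta_{kl}$ and span a dense set of neutral measures on $\Delta$. Set
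\begin{equation}\label{sigma}
\sigma_\Delta(f,g):=\sum_{k\geq1}\nu_k^\Delta(f)\nu_k^\Delta(g),\qquad \sigma_\Delta(f):=\sigma_\Delta(f,f)=2\sup_\nu\big(\nu(f)-I(\nu)\big).
\end{equation}
The supremum is over neutral measures with bounded density with respect to $\omega_\Delta$; for smooth $f$ all neutral measures on $\Delta$ may be used. The quantity $\sigma_\Delta(f)$ is comparable to
\[
[f]_\Delta^2:=\int_\Delta\int_\Delta\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dxdy,
\]
because both are comparable to the least Dirichlet integral of an extension of $f$ to the plane. The functions with $[f]_\Delta<\infty$ form the space $H^{1/2}(\Delta)$.

For $\Delta=[-1,1]$ and smooth $f$ it is known that
\begin{equation}\label{scalar}
H_n(e^fdx)=(1+o(1))\,\frac{2^{1/12}e^{3\zeta'(-1)}(2\pi)^n}{2^{n^2}n^{1/4}}\exp\Big(n\,\omega_\Delta(f)+\frac12\sigma_\Delta(f)\Big),
\end{equation}
where $\zeta$ is the Riemann zeta function; see \cite{Hi,DIK}. This is the interval version of Szeg\H{o}'s strong limit theorem for Toeplitz determinants. By the work of Ibragimov and Golinskii--Ibragimov, the limit in the Toeplitz case is finite exactly for absolutely continuous measures whose density has its logarithm in $H^{1/2}$; see \cite[Chapter~6]{Si}.

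\subsection{Determinants of Multiple Orthogonality}

Given measures $s_1,\dots,s_d$ and a multi-index $\vec m$, put $|\vec m|:=m_1+\dots+m_d$ and
\[
D_{\vec m}:=\det\Big(\int x^{k+l}ds_j(x)\Big).
\]
The rows are labeled by the pairs $(j,k)$, $0\leq k<m_j$, and the columns by $0\leq l<|\vec m|$. This is the determinant of the linear system that defines the multiple orthogonal polynomials, and also the partition function of the corresponding ensemble \cite{Ku}.

Let $\mu_j$ be finite positive measures whose supports have convex hulls $\Delta_j=[\alpha_j,\beta_j]$. In an \emph{Angelesco system} the intervals are pairwise disjoint and $s_j=\mu_j$. In a \emph{Nikishin system} $\Delta_j\cap\Delta_{j+1}=\varnothing$ and $s_j=\langle\mu_1,\dots,\mu_j\rangle$, where $\langle\mu_j\rangle:=\mu_j$ and
\[
d\langle\mu_i,\dots,\mu_j\rangle(x):=\Big(\int\frac{d\langle\mu_{i+1},\dots,\mu_j\rangle(y)}{x-y}\Big)d\mu_i(x).
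\]

As in \cite{GRS}, the two cases can be treated together by means of a tree. Its vertices are $0,1,\dots,d$, and each $j\geq1$ is joined to a parent $j^-<j$. With $\mathbf e_0,\dots,\mathbf e_d$ the standard basis of $\R^{d+1}$, put
\[
\mathbf r_j:=\mathbf e_{j^-}-\mathbf e_j,\qquad a_{ij}:=\langle\mathbf r_i,\mathbf r_j\rangle.
\]
The matrix $(a_{ij})$ is positive definite and $a_{jj}=2$. We always assume that $\Delta_i\cap\Delta_j=\varnothing$ when $i\neq j$ and $a_{ij}\neq0$. Define
\begin{equation}\label{Z}
Z_\n:=\int\prod_j\prod_{k<l}(x_{j,k}-x_{j,l})^2\prod_{i<j}\prod_{k,l}|x_{i,k}-x_{j,l}|^{a_{ij}}\prod_j\frac1{n_j!}\prod_{k=1}^{n_j}d\mu_j(x_{j,k}).
\end{equation}
For an Angelesco system, Andr\'eief's identity gives $|D_{\vec m}|=Z_{\vec m}$ with $j^-=0$ for all $j$. For a Nikishin system with $m_1\geq\dots\geq m_d$, the same identity and the Cauchy--Vandermonde determinant, applied level by level, give $|D_{\vec m}|=Z_\n$ with $j^-=j-1$ and $n_j=m_j+\dots+m_d$; see \cite{Ku}.

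The purpose of this paper is to extend \eqref{scalar} to $Z_\n$ under the sharp condition on the measures. The equilibrium measures that enter the answer are described in Section~\ref{sec:eq}. The main theorems are stated and proved in Section~\ref{sec:main}. Their proofs use two results on a single interval. One concerns quadratic interactions of ensembles with varying weights and is proved in Section~\ref{sec:vw}. The other is an exponential bound for the classical ensembles and is proved in Section~\ref{sec:cl}.

The constants implied by $\lesssim$ and $\asymp$ do not depend on $n$ or $\n$. Real-valued functions are said to \emph{converge analytically} on a compact set if they extend holomorphically to a fixed complex neighborhood of it and converge uniformly there.

\section{Equilibrium Measures}\label{sec:eq}

Let $Q$ be real-analytic on $\Delta=[\alpha,\beta]$, and let $\omega$ minimize $I(\nu)+\nu(Q)$ among probability measures on $\Delta$. The field $Q$ is \emph{one-cut} if the following holds:
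\begin{itemize}
\item the support of $\omega$ is an interval $S$;
\item $2V^\omega+Q$ equals a constant $\ell$ on $S$ and exceeds $\ell$ on $\Delta\setminus S$;
\item $\omega'>0$ inside $S$, and $\omega'(x)\asymp|x-e|^{-1/2}$ or $\omega'(x)\asymp|x-e|^{1/2}$ near each endpoint $e$ of $S$.
\end{itemize}
The edge $e$ is \emph{hard} if the exponent is $-1/2$, which can happen only when $e\in\{\alpha,\beta\}$. If the exponent is $1/2$, the edge is \emph{soft} when $e\in(\alpha,\beta)$ and \emph{critical} otherwise.

\begin{proposition}\label{prop:stab}
Let $Q$ be one-cut and $Q_n\to Q$ analytically on $\Delta$. Then $Q_n$ is one-cut for large $n$, the supports $S_n=[a_n,b_n]$ of the equilibrium measures $\omega_n$ tend to $S$, and hard and soft edges keep their type. The functions $W_n(x):=\pi\omega_n'(x)\sqrt{(x-a_n)(b_n-x)}$ converge analytically on $S$. Moreover, $W_n(x)\gtrsim(x-a_n)(b_n-x)$ on $S_n$, and
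\[
2V^{\omega_n}(x)+Q_n(x)-\ell_n\asymp\operatorname{dist}(x,S_n)^{3/2},\qquad x\in\Delta.
\]
\end{proposition}

\begin{proof}
Compactness and uniqueness of the minimizer give $\omega_n\to\omega$ weak$^*$ and $\ell_n\to\ell$. By the principle of descent, $2V^{\omega_n}+Q_n-\ell_n\gtrsim1$ outside any given neighborhood of $S$ for large $n$. In particular, $\omega_n$ is supported in this neighborhood. Put
\[
y_n(z):=\int\frac{d\omega_n(x)}{z-x}-\frac{Q_n'(z)}2,\qquad F_n(z):=(z-\alpha)(z-\beta)y_n^2(z).
\]
The weighted energy is stationary under the displacement of $x$ by a small multiple of $(x-\alpha)(x-\beta)/(z-x)$. As in \cite{DKM}, this shows that $F_n$ is analytic across $\Delta$. Hence $\omega_n$ is absolutely continuous, and $\pi^2(\omega_n')^2$ is the negative part of $y_n^2$. By the maximum principle, $F_n\to F$ analytically. The limit $F$ has no zeros inside $S$, and it vanishes to order $0$, $1$, $2$ at a hard, soft, critical edge, respectively. Hurwitz's theorem therefore describes $\omega_n$ except near critical edges.

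Let $\beta$ be a critical edge and let $s_1,s_2$ be the zeros of $F_n$ near it. There
\[
y_n(z)=k_n(z)\sqrt{(z-s_1)(z-s_2)/(z-\beta)},
\]
with $k_n$ zero-free and real on $\R$. Since $y_n$ does not branch off $\Delta$, either $s_1=s_2>\beta$ or $s_1\leq s_2\leq\beta$. If $s_2<\beta$, then $\operatorname{Im}y_n(x+\ic0)$ has opposite signs for $x<s_1$ and for $s_2<x<\beta$, contrary to $\omega_n\geq0$. Thus $s_1=s_2\geq\beta$ or $s_1<s_2=\beta$. In all cases the support is an interval and the density is positive inside it.

Finally, $W_n(z)=y_n(z)\sqrt{(z-a_n)(z-b_n)}$ converges analytically by the maximum principle. Its only zeros near $S$ are simple ones, one near each soft or critical edge, and they do not lie inside $S_n$. Both estimates follow, since $(2V^{\omega_n}+Q_n)'=-2y_n$ off $S_n$.
\end{proof}

A \emph{direction} is a vector $\vec c$ with positive entries and $|\vec c|=1$. A \emph{ray sequence} in this direction is a sequence of multi-indices such that $|\n|\to\infty$ and $\n/|\n|\to\vec c$. The energy
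\[
\mathcal E(\vec\nu):=\frac12\sum_{i,j}a_{ij}I(\nu_i,\nu_j)
\]
is strictly convex on vectors of positive measures $\nu_j$ on $\Delta_j$ of mass $c_j$. It has a unique minimizer $\vec\omega_{\vec c}$, which is weak$^*$ continuous in $\vec c$. Clearly, $\omega_{\vec c,j}/c_j$ is the equilibrium measure of $\Delta_j$ in the field
\[
Q_{\vec c,j}:=\frac1{c_j}\sum_{i\neq j}a_{ij}V^{\omega_{\vec c,i}}.
\]
The subscript $\n$ will stand for $\n/|\n|$.

We call $\vec c$ \emph{one-cut} if all the fields $Q_{\vec c,j}$ are one-cut. Such a direction is \emph{regular} if no edge is critical, and \emph{hard} if every edge is hard. Each of the three properties is open by Proposition~\ref{prop:stab}. For a one-cut direction we denote the support of $\omega_{\vec c,j}$ by $S_j$, and for each of the $2d$ edges $e$ we define $\gamma_e>0$ by
\begin{equation}\label{gamma}
\pi\omega_{\vec c,j}'(x)=(\gamma_e+o(1))|x-e|^{\mp1/2},\qquad x\to e,\quad x\in S_j.
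\end{equation}

For an Angelesco system every direction is one-cut; see \cite{GR}, \cite{Ya} and \cite[Section~2]{ADY}. More precisely, let the intervals be ordered from left to right. The directions are then parametrized continuously by points $z_1<\dots<z_{d-1}$ with $z_j\in(\alpha_j,\beta_{j+1})$. One has $S_j=\Delta_j\cap[z_{j-1},z_j]$, where $z_0=-\infty$ and $z_d=\infty$, and the density vanishes at an edge exactly when that edge is one of the $z_j$. Hence the regular directions are dense, and for $d=2$ all directions but two are regular. The hard directions are those with $\beta_j<z_j<\alpha_{j+1}$ for all $j$.

For a Nikishin system, the diagonal $m_1=\dots=m_d$ corresponds to $c_j$ proportional to $d+1-j$. With $c_0=c_{d+1}=0$ we then have $t_j:=2c_j-c_{j-1}-c_{j+1}\geq0$. Thus $2\omega_{\vec c,j}$ is the sum of $t_j\omega_{\Delta_j}$ and the balayage of $\omega_{\vec c,j-1}+\omega_{\vec c,j+1}$ onto $\Delta_j$. This direction and all nearby ones are therefore hard.

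We also need a Riemann surface $\mathfrak S$. Take one copy of $\overline\C$ for each vertex of the tree, and glue the copies $j^-$ and $j$ crosswise along $S_j$ for every $j$. The surface has genus zero. Let $\chi$ be its conformal map onto $\overline\C$ that behaves like $z+O(1/z)$ at infinity on the sheet $0$, and let $\chi_k$ be the branch of $\chi$ on the sheet $k$. The projection of $\mathfrak S$ is given by a real rational function
\[
z=R(\chi)=\chi+\sum_{j=1}^d\frac{\rho_j}{\chi-q_j},
\]
which has one simple critical point $p_e$ for each edge $e$. Put
\begin{equation}\label{Theta}
\Theta:=\prod_{j=1}^d\rho_j^4\,\prod_e\frac{|R''(p_e)|}2.
\end{equation}
For instance, $\Theta=(|S_1|/4)^6$ when $d=1$.

\section{Asymptotics of the Determinants}\label{sec:main}

\subsection{A Fredholm Determinant}

Let $\varphi_j$ be real-analytic functions with $\varphi_j'>0$ on compact intervals $J_j\supseteq[-1,1]$. Assume that the images of $\varphi_i$ and $\varphi_j$ are disjoint when $i\neq j$ and $a_{ij}\neq0$. The kernels
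\[
b_{ij}(s,t):=\frac{a_{ij}}2\log|\varphi_i(s)-\varphi_j(t)|-\delta_{ij}\log|s-t|
\]
are analytic on $J_i\times J_j$. We associate with them a quadratic form and a matrix:
\[
B_\varphi(\vec\nu):=\sum_{i,j}\iint b_{ij}\,d\nu_id\nu_j,\qquad (\B_\varphi)_{(i,k),(j,l)}:=2\iint b_{ij}\,d\nu_k^{[-1,1]}d\nu_l^{[-1,1]}.
\]
The entries of $\B_\varphi$ decay exponentially in $k+l$. For neutral $\nu_j$ on $J_j$ and their push-forwards $\varphi_*\vec\nu$ we have
\begin{equation}\label{coercive}
\sum_jI(\nu_j)-B_\varphi(\vec\nu)=\mathcal E(\varphi_*\vec\nu)\asymp\sum_jI(\varphi_{j*}\nu_j)\asymp\sum_jI(\nu_j).
\end{equation}
The first comparison holds because $(a_{ij})$ is positive definite. The second holds because $I$ is dual to the $H^{1/2}$ seminorm by \eqref{sigma}, and bi-Lipschitz maps change this seminorm by a bounded factor. In particular, $1-\B_\varphi$ is positive and invertible.

\begin{proposition}\label{prop:det}
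Let $\Theta$ correspond to the intervals $S_j=\varphi_j([-1,1])$. Then
\[
\det(1-\B_\varphi)^{-1/2}=\Theta^{-1/48}\prod_{j=1}^d\Big(\frac{\varphi_j'(-1)\varphi_j'(1)}4\Big)^{1/16}.
\]
\end{proposition}

\subsection{Main Theorems}

Let $\vec c$ be a regular direction. To each edge $e$ we assign two numbers:
\[
(\epsilon_e,k_e):=\begin{cases}\big(\tfrac18,\ 2^{-1/12}e^{3\zeta'(-1)/2}\big)&\text{for a hard edge},\\[2pt] \big(\tfrac1{24},\ e^{\zeta'(-1)/2}\big)&\text{for a soft edge}.\end{cases}
\]
We normalize the determinant by setting
\[
\widehat Z_\n:=Z_\n\,|\n|^{\sum_e\epsilon_e}\exp\Big(|\n|^2\mathcal E(\vec\omega_\n)-|\n|\sum_j\int\log(2\pi\mu_j')\,d\omega_{\n,j}\Big).
\]
The role of $\frac12\sigma_\Delta(f)$ in \eqref{scalar} is taken by
\[
\Sigma(\vec f):=\sup_{\vec\nu}\Big(\sum_j\nu_j(f_j)-\mathcal E(\vec\nu)\Big),
\]
where each $\nu_j$ is neutral and has bounded density with respect to $\omega_{S_j}$. This is a quadratic form comparable to $\sum_j\sigma_{S_j}(f_j)$.

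\begin{theorem}\label{thm:main}
Let $d\mu_j=e^{f_j}dx$ on $\Delta_j$ with $f_j\in H^{1/2}(\Delta_j)$ for every $j$. Then, along any ray sequence in a regular direction,
\[
\lim\widehat Z_\n=e^{\Sigma(\vec f)}\,\Theta^{-1/48}\prod_ek_e\gamma_e^{-\epsilon_e},
\]
where $\gamma_e$ and $\Theta$ are given by \eqref{gamma} and \eqref{Theta}.
\end{theorem}

The hypothesis on the measures is sharp.

\begin{theorem}\label{thm:conv}
Let each $\mu_j$ be Szeg\H{o} on $\Delta_j$. Suppose that some $\mu_j$ has a non-zero singular part or satisfies $\log\mu_j'\notin H^{1/2}(\Delta_j)$. Then $\widehat Z_\n\to\infty$ along any ray sequence in a hard direction.
\end{theorem}

For rougher measures, and in critical directions, the problem reduces to a scalar one. Let $\B$ be the matrix $\B_\varphi$ for the affine maps of $[-1,1]$ onto the intervals $S_j$, and put $\eta_{j,k}:=\nu_k^{S_j}(\log\mu_j')$.

\begin{theorem}\label{thm:fact}
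Let $\vec c$ be a one-cut direction and let each $\mu_j$ be uniformly Szeg\H{o} on $S_j$ (Szeg\H{o} is enough if both edges of $S_j$ are hard). Then, along any ray sequence in this direction,
\[
Z_\n=(C+o(1))\exp\Big(|\n|^2\sum_{i<j}a_{ij}I(\omega_{\n,i},\omega_{\n,j})\Big)\prod_jH_{n_j}\big(e^{-n_jQ_{\n,j}}\mu_j\big),
\]
where
\[
C=\Theta^{-1/48}\exp\Big(\frac12\big\langle\eta,\B(1-\B)^{-1}\eta\big\rangle\Big)\prod_j\Big(\frac{|S_j|}4\Big)^{1/8}.
\]
\end{theorem}

The series in $C$ converges because $\eta_{j,k}=O(\sqrt k)$, while the entries of $\B(1-\B)^{-1}=\B+\B(1-\B)^{-1}\B$ decay exponentially. We do not treat sequences with $n_j/|\n|\to0$, and we prove the converse for hard directions only.

For Angelesco systems, the order $|\n|^2$ is governed by the results of \cite{Bl,ESS}. The closest earlier work is that of Borot, Guionnet and Kozlowski \cite{BGK} on mean field models with fixed filling fractions. For analytic non-vanishing densities it yields a complete asymptotic expansion, including the power of $|\n|$, with coefficients obtained by integrating correlators along an interpolation. For $d\geq2$ we know of no earlier asymptotics of $Z_\n$ up to a factor $1+o(1)$ for non-smooth densities, and of no closed form of the constant even for Lebesgue measure.

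The edge factors in Theorem~\ref{thm:main} agree with those found for one interval by Charlier and Gharakhloo \cite{CG}. Up to a numerical factor, $\Theta$ is a power of the genus zero Bergman tau function \cite{KK}, which is known to appear in the formal expansion of the two-matrix model \cite{EKK}. Replacing $\vec f$ by $\vec f+t\vec g$ in Theorem~\ref{thm:main} gives a central limit theorem for all linear statistics with $g_j\in H^{1/2}(\Delta_j)$. For smooth test functions, such theorems for multiple orthogonal polynomial ensembles were obtained in \cite{DFK}.

The proofs use the asymptotics of orthogonal polynomials with varying weights due to Aptekarev, Denisov and Yattselev \cite{ADY}, which extends a theorem of Totik \cite{To}. The change of variables that leads to a classical ensemble comes from \cite{Sh2,BFG}. Gaussian linearization of a quadratic interaction was used for related problems in \cite{Sh1,Jo}.

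\subsection{Proof of Proposition~\ref{prop:det}}

Fix the left-to-right order of each pair of intervals that are required to be disjoint. The admissible vectors $\varphi$ then form a convex set. We differentiate along a segment in this set, denote the derivative by a dot, and put $v_j:=\dot\varphi_j\circ\varphi_j^{-1}$. For an edge $e$ write
\[
R'(p_e+t)=2\kappa_0t(1+\kappa_1t+\kappa_2t^2+\cdots),\qquad \tau_e:=\frac{3\kappa_2-2\kappa_1^2}{\kappa_0}.
\]
The next computation is modeled on the stress tensor identity of conformal field theory.

\begin{lemma}\label{lem:var}
The derivative of $\log\det(1-\B_\varphi)^{-1/2}$ equals
\[
\sum_j\sum_{e\in\partial S_j}\Big(\frac{v_j'(e)}{16}-\frac{\tau_ev_j(e)}{48}\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a centered Gaussian sequence with covariance $(1-\B_\varphi)^{-1}$. For $h$ analytic on $S_j$, put $Y_j(h):=\sum_k\xi_{j,k}\nu_k^{[-1,1]}(h\circ\varphi_j)$. Let
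\[
C_j(z):=Y_j\Big(\frac1{z-\cdot}\Big),\qquad (G_0,\dots,G_d):=\sum_jC_j\mathbf r_j.
\]
In the variables $x=\varphi_i(s)$, $y=\varphi_j(t)$ we have $2\dot b_{ij}=a_{ij}(v_i(x)-v_j(y))/(x-y)$. The derivative in question is $\frac12\operatorname{tr}\dot\B_\varphi(1-\B_\varphi)^{-1}=\frac12\E\langle\xi,\dot\B_\varphi\xi\rangle$. By Cauchy's formula it equals
\begin{equation}\label{ward}
\sum_j\frac1{2\pi\ic}\oint_{S_j}v_j\,\E\Big(C_j^2+C_j\sum_{i\neq j}a_{ij}C_i\Big)dz=\sum_j\frac1{4\pi\ic}\oint_{S_j}v_j\,\E\big(G_{j^-}^2+G_j^2\big)dz,
\end{equation}
with contours closely surrounding $S_j$. Here we used that $G_{j^-}-G_j=2C_j+\sum_{i\neq j}a_{ij}C_i$, and that the last sum and $G_{j^-}+G_j$ are analytic near $S_j$.

We now find the covariances. Fix a vertex $l$ and a large real $w$, and let $h_j(x):=\langle\mathbf r_j,\mathbf e_l\rangle/(w-x)$, so that $G_l(w)=\sum_jY_j(h_j)$. Then $\E\,Y_j(g)G_l(w)=\nu_j(g)$, where $\vec\nu$ maximizes $\sum_j\nu_j(h_j)-\mathcal E(\vec\nu)$ over neutral measures on the $S_j$. The coordinates of $\vec\nu$ decay exponentially, so $\nu_j$ has an analytic density with respect to $\omega_{S_j}$. Moreover, $\sum_ia_{ij}V^{\nu_i}-h_j$ is constant on $S_j$. Put
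\[
\Psi_k(z):=\E\,G_k(z)G_l(w)+\frac{\delta_{kl}}{(z-w)^2}.
\]
Differentiating the constant just mentioned along $S_j$, we see that $\Psi_{j^-}-\Psi_j$ changes sign across $S_j$. On the other hand, $\Psi_{j^-}+\Psi_j$ has no jump there. Hence the $\Psi_kdz$ are the branches of one differential on $\mathfrak S$. It is holomorphic at the branch points and at the points over infinity, so its only singularity is the double pole over $w$. Therefore
\[
\Psi_k(z)=\frac{\chi_k'(z)\chi_l'(w)}{(\chi_k(z)-\chi_l(w))^2}.
\]

Continuing analytically in $w$ and letting $w\to z$, we get $\E\,G_k^2(z)=\frac16\{\chi_k,z\}$, where the braces denote the Schwarzian derivative. Since $\{\chi_k,z\}=-\{R,\chi\}/R'(\chi)^2$, the expression \eqref{ward} is the sum of the residues of $-(v_j\circ R)\{R,\chi\}/(12R')$ at the points $p_e$. At $\chi=p_e+t$ we have
\begin{gather*}
\{R,\chi\}=-\frac3{2t^2}-\frac{\kappa_1}t-\frac{\kappa_1^2}2+O(t),\qquad v_j\circ R=v_j(e)+\kappa_0v_j'(e)t^2+O(t^3),\\
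\frac1{R'}=\frac{1-\kappa_1t+(\kappa_1^2-\kappa_2)t^2+O(t^3)}{2\kappa_0t}.
\end{gather*}
Multiplying these expansions gives the claim.
\end{proof}

\begin{lemma}\label{lem:tau}
As a function of the edges, $\Theta$ satisfies $\partial_e\log\Theta=\tau_e$.
\end{lemma}

\begin{proof}
The critical values are local coordinates on the space of functions $R$ of our form. Let $e$ move with unit speed while the other edges stay fixed, and write $p=p_e$. Then $\dot R$ equals $1$ at $p$ and vanishes at the other critical points and at infinity. Hence $\dot R=R'Y$ with $Y(\chi)=1/(2\kappa_0(\chi-p))$.

Away from $p$ this is an infinitesimal change of the variable $\chi$. So $\log|R''(p_{e'})|$, $e'\neq e$, has derivative $2Y'(p_{e'})$, and $\log|\rho_j|$ has derivative $-Y'(q_j)$. Since $R'=\prod(\chi-p_{e'})/\prod(\chi-q_j)^2$, these terms contribute to $\partial_e\log\Theta$ the amount
\[
\frac1{\kappa_0}\,\frac{d^2}{dt^2}\log\frac{R'(p+t)}t\bigg|_{t=0}=\frac{2\kappa_2-\kappa_1^2}{\kappa_0}.
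\]
Next, $\dot R(p+t)=1+\kappa_1t+\kappa_2t^2+\cdots$, so that $\dot p=-\kappa_1/(2\kappa_0)$. Thus $\log|R''(p)|$ has derivative $(\kappa_2-\kappa_1^2)/\kappa_0$. The two contributions add up to $\tau_e$.
\end{proof}

\begin{lemma}
The formula of Proposition~\ref{prop:det} is valid.
\end{lemma}

\begin{proof}
At $e=\varphi_j(\pm1)$ we have $v_j(e)=\dot e$ and $v_j'(e)=\dot\varphi_j'(\pm1)/\varphi_j'(\pm1)$. By Lemmas~\ref{lem:var} and~\ref{lem:tau}, the ratio of the two sides is constant. We evaluate it for affine maps by induction on $d$, the case $d=0$ being trivial.

The vertex $d$ is a leaf. Let $\widetilde R$ and $\widetilde\Theta$ correspond to $S_1,\dots,S_{d-1}$, and let $q$ be the $\chi$-coordinate of the point of the sheet $d^-$ lying over some $x_0\in S_d$. Put $\lambda:=\widetilde R'(q)$ and $R:=\widetilde R+\rho/(\chi-q)$, where $\rho\lambda\downarrow0$. This function is close to $\widetilde R$ away from $q$ and to a Joukowski map near $q$. It therefore corresponds to a system of $d$ intervals, the first $d-1$ of which tend to $S_1,\dots,S_{d-1}$. The last one shrinks to $x_0$ and has length $L\sim4\sqrt{\rho\lambda}$.

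The two new critical points satisfy $p-q\sim\pm\sqrt{\rho/\lambda}$. Hence $\Theta\sim\widetilde\Theta(\rho\lambda)^3\sim\widetilde\Theta(L/4)^6$, and the right-hand side tends to the one for $d-1$ intervals. So does the left-hand side, because the blocks of $\B_\varphi$ that involve the last interval tend to zero in trace norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

We compare each interval with the Legendre, Laguerre or Hermite weight $e^{-nQ^0}$ on $J^0$, according to the types of its edges:
\begin{equation}\label{models}
\begin{array}{c|ccccc}
\text{edges}&J^0&Q^0(t)&A(t)&\varkappa&\mathsf C_n\\ \hline
\text{hard, hard}&[-1,1]&0&1-t^2&1&2^{1/12}e^{3\zeta'(-1)}n^{-1/4}\\
\text{hard, soft}&[-1,\infty)&2(1+t)&1+t&1&e^{2\zeta'(-1)}n^{-1/6}\\
\text{soft, soft}&\R&2t^2&1&2&e^{\zeta'(-1)}n^{-1/12}
\end{array}
\end{equation}
The remaining case is the mirror image of the second one. The equilibrium measure of the model is $d\omega^0=\varkappa\sqrt{1-t^2}\,dt/(\pi A(t))$ on $[-1,1]$. Put $E^0:=I(\omega^0)+\omega^0(Q^0)$. The explicit norms of the classical polynomials \cite{Sz} and the asymptotics of the Barnes function give
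\begin{equation}\label{barnes}
H_n(e^{-nQ^0}dt)=(1+o(1))(2\pi)^ne^{-n^2E^0}\mathsf C_n;
\end{equation}
see also \cite{CG}.

The coefficients $(\gamma_-^0,\gamma_+^0)$ of $\omega^0$ at $\mp1$, defined as in \eqref{gamma}, are $(2^{-1/2},2^{-1/2})$, $(2^{1/2},2^{-1/2})$ and $(2^{3/2},2^{3/2})$. One checks in all three cases that
\begin{equation}\label{Cn}
\mathsf C_n=2^{1/8}\prod_\pm k_\pm(n\gamma^0_\pm)^{-\epsilon_\pm}.
\end{equation}
The objects of the model chosen for $S_j$ carry the subscript $j$.

\begin{lemma}\label{lem:transport}
Let $J_j$ be the interval $[-1,1]$, extended slightly beyond its soft edges. There are maps $\varphi_{\n,j}:J_j\to\Delta_j$ that push $n_j\omega_j^0$ forward to $|\n|\omega_{\n,j}$ and converge analytically to a map $\varphi_j$ with $\varphi_j'>0$. At $e=\varphi_j(\pm1)$,
\begin{equation}\label{edge}
\varphi_j'(\pm1)^{1/16}=(c_j\gamma^0_\pm/\gamma_e)^{\epsilon_e}.
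\end{equation}
\end{lemma}

\begin{proof}
Define $\varphi_{\n,j}$ on $[-1,1]$ by matching the distribution functions. Inside the interval the claim follows from Proposition~\ref{prop:stab} and the inverse function theorem. The mass between an edge and a nearby point $x$, raised to the power $2$ at a hard edge and $2/3$ at a soft one, extends to an analytic function of $x$ with a simple zero at the edge. These local coordinates converge analytically, again by Proposition~\ref{prop:stab}. This proves the claim near the edges, and \eqref{edge} follows from \eqref{gamma}.
\end{proof}

Let $Z_\n^*$ be the integral \eqref{Z} restricted to $x_{j,k}\in\varphi_{\n,j}(J_j)$.

\begin{lemma}\label{lem:loc}
It holds that $Z_\n^*/Z_\n\to1$.
\end{lemma}

\begin{proof}
Write $N=|\n|$ and view the normalized integrand of \eqref{Z} as a probability measure. Jensen's inequality with respect to $\prod_j(\omega_{\vec c,j}/c_j)^{\otimes n_j}$ gives $\log Z_\n\geq-N^2\mathcal E(\vec\omega_{\vec c})-o(N^2)$. Suppose that the vector of counting measures, divided by $N$, lies outside a given weak$^*$ neighborhood of $\vec\omega_{\vec c}$. By the usual truncation of the logarithmic kernel and uniqueness of the minimizer, the integrand is then at most $\exp(-N^2(\mathcal E(\vec\omega_{\vec c})+2c))$ for some $c>0$. So this event has probability $O(e^{-cN^2})$.

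Let $N\vec\nu$ be the vector of counting measures of all points except $x_{j,1}$. The conditional law of $x_{j,1}$ is proportional to $e^{-NU}\mu_j$, where $U=\sum_ia_{ij}V^{\nu_i}$. Let $\ell_j$ be the value of $\sum_ia_{ij}V^{\omega_{\vec c,i}}$ on $S_j$, and let $F\subset\Delta_j\setminus S_j$ be compact. As $\vec\nu\to\vec\omega_{\vec c}$, the principle of descent gives $\liminf\min_FU>\ell_j$. At the same time $\omega_{S_j}(U)\to\ell_j$, because $V^{\omega_{S_j}}$ is continuous. By Jensen's inequality, $\mu_j(e^{-NU})\gtrsim\exp(-N\omega_{S_j}(U))$. Hence the probability of $x_{j,1}\in F$ is exponentially small, and a union bound over the $N$ points completes the proof.
\end{proof}

Let $\widetilde\mu_{\n,j}$ be the pull-back of $\mu_j$ to $J_j$ under $\varphi_{\n,j}$, divided by $\varphi_{\n,j}'$. Its density is $\mu_j'\circ\varphi_{\n,j}$. For each $j$ independently, choose $n_j$ points $t_{j,k}$ with law proportional to the integrand of \eqref{Hankel} for the measure $e^{-n_jQ_j^0}\widetilde\mu_{\n,j}$. Put $X_j:=\sum_k\delta_{t_{j,k}}-n_j\omega_j^0$, and write $B_\n$ for the form $B_\varphi$ of the maps $\varphi_{\n,j}$.

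\begin{lemma}\label{lem:id}
For arbitrary measures $\mu_j$ such that $Z^*_\n>0$,
\[
Z_\n^*=e^{-|\n|^2\mathcal E(\vec\omega_\n)}\,\E\,e^{B_\n(\vec X)}\prod_je^{n_j^2E_j^0}H_{n_j}\big(e^{-n_jQ_j^0}\widetilde\mu_{\n,j}\big).
\]
\end{lemma}

\begin{proof}
Substitute $x_{j,k}=\varphi_{\n,j}(t_{j,k})$ and put $\lambda_j:=n_j\omega_j^0$. The integrand of \eqref{Z} becomes
\[
e^{B_\n(\vec\lambda+\vec X)}\prod_j\Big(\prod_{k<l}(t_{j,k}-t_{j,l})^2\prod_k\frac1{\varphi_{\n,j}'(t_{j,k})}\Big),
\]
where the last product removes the diagonal terms of $B_\n$. We have $B_\n(\vec\lambda)=-|\n|^2\mathcal E(\vec\omega_\n)+\sum_jn_j^2I(\omega_j^0)$. The part of $B_\n(\vec\lambda+\vec X)$ that is linear in $\vec X$ equals $\sum_jX_j(g_j)$, where
\[
g_j=2n_jV^{\omega_j^0}-|\n|\sum_ia_{ij}V^{\omega_{\n,i}}\circ\varphi_{\n,j}.
\]
The equilibrium conditions show that $g_j+n_jQ_j^0$ is constant on $[-1,1]$. Being an integral of the kernels $b_{ij}$, the function $g_j$ is analytic on $J_j$, so the same is true on all of $J_j$. Collecting the terms gives the identity.
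\end{proof}

\begin{lemma}
The conclusion of Theorem~\ref{thm:main} is valid.
\end{lemma}

\begin{proof}
Let $\E^0$ denote the above expectation when all $f_j=0$, and abbreviate $X(\vec f):=\sum_jX_j(f_j\circ\varphi_{\n,j})$. By Theorem~\ref{thm:cl}(a), formula \eqref{barnes} is unaffected when $J_j^0$ is replaced by $J_j$. Lemmas~\ref{lem:loc} and~\ref{lem:id} therefore give
\begin{equation}\label{reduced}
\widehat Z_\n=(1+o(1))\,|\n|^{\sum_e\epsilon_e}\,\E^0e^{B_\n(\vec X)+X(\vec f)}\prod_j\mathsf C_{n_j,j}.
\end{equation}
Theorem~\ref{thm:vw} applies by \eqref{coercive}. It shows that $e^{B_\n(\vec X)}$ is bounded in $L^p$ for some $p>1$, and that
\begin{equation}\label{polylim}
\E^0e^{B_\n(\vec X)+X(\vec h)}\to\det(1-\B_\varphi)^{-1/2}e^{\Sigma(\vec h)}
\end{equation}
when the $h_j$ are polynomials. The exponent is identified as $\Sigma(\vec h)$ by the equality in \eqref{coercive}.

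Now write $\vec f=\vec h+\vec g$ with polynomials $h_j$, and put $\delta:=\max_j[g_j]_{\Delta_j}$, which can be made arbitrarily small. After subtraction of a constant, $g_j\circ\varphi_{\n,j}$ extends to $\R$ with compact support and seminorm $O(\delta)$. By Theorem~\ref{thm:cl}, $\E^0\exp(c|X(\vec g)|/\delta)\lesssim1$ for some $c>0$. Let $1/p+2/q=1$. Then $\|e^{X(\vec g)}-1\|_q\to0$ as $\delta\to0$, uniformly in $\n$. By Lemma~\ref{lem:clt}, $\lim_\n\|e^{X(\vec h)}\|_q$ stays bounded as $\delta\to0$. H\"older's inequality and continuity of $\Sigma$ thus extend \eqref{polylim} to $\vec f$.

It remains to insert Proposition~\ref{prop:det}, \eqref{Cn} and \eqref{edge} into \eqref{reduced}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:conv} and~\ref{thm:fact}}

For a Szeg\H{o} measure $\mu$ on $[-1,1]$ put
\[
\Gamma_n(\mu):=2^{n^2}n^{1/4}H_n(\mu)\exp\Big(-n\int\log(2\pi\mu')\,d\omega_{[-1,1]}\Big).
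\]

\begin{lemma}\label{lem:low}
For every such $\mu$ and every $n$, $\Gamma_n(\mu)\geq\frac12e^{-1/4}$.
\end{lemma}

\begin{proof}
Lift $\mu$ to a symmetric measure of the same mass on the unit circle. Let $\Phi_k$ and $\mathsf v_k\in(-1,1)$ be its monic orthogonal polynomials and Verblunsky coefficients. By \cite[Theorem~13.1.5]{Si}, the monic orthogonal polynomials of $\mu$ satisfy $\|P_0\|=\|\Phi_0\|$ and
\[
\|P_k\|^2=2^{1-2k}(1-\mathsf v_{2k-1})^{-1}\|\Phi_{2k}\|^2,\qquad k\geq1.
\]
By Szeg\H{o}'s theorem, $\|\Phi_m\|^2=G\prod_{l\geq m}(1-\mathsf v_l^2)^{-1}$, where $4G=\exp\int\log(2\pi\mu')\,d\omega_{[-1,1]}$. Hence
\[
H_n(\mu)\geq2^{-(n-1)^2}G^n\prod_{k=1}^{n-1}(1-\mathsf v_{2k-1})^{-1}(1-\mathsf v_{2k-1}^2)^{-k}.
\]
The claim follows from $(1-\mathsf v)(1-\mathsf v^2)^k\leq e^{-\mathsf v-k\mathsf v^2}\leq e^{1/(4k)}$.
\end{proof}

\begin{lemma}
The conclusion of Theorem~\ref{thm:conv} is valid.
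\end{lemma}

\begin{proof}
Here $J_j=[-1,1]$, $Q_j^0=0$ and $Z_\n^*=Z_\n$. The measures $\widetilde\mu_{\n,j}$ converge weak$^*$. The push-forward of $\omega_{[-1,1]}$ under $\varphi_{\n,j}$ is at most a constant times $\omega_{\Delta_j}$. Approximation by continuous functions therefore shows that $\log\widetilde\mu_{\n,j}'$ tends to $\tilde f_j:=\log\mu_j'\circ\varphi_j$ in $L^1(\omega_{[-1,1]})$. By Theorem~\ref{thm:vw}, the expectation in Lemma~\ref{lem:id} has a finite positive limit. Thus
\[
\widehat Z_\n\asymp\prod_j\Gamma_{n_j}(\widetilde\mu_{\n,j}).
\]
In view of Lemma~\ref{lem:low}, it suffices to show that one factor tends to infinity. We drop the index $j$ and write $\sigma=\sigma_{[-1,1]}$.

Suppose that $\sigma(\tilde f)=\infty$. For a polynomial $h$, Lemmas~\ref{lem:low} and~\ref{lem:clt} give
\[
\Gamma_n(\widetilde\mu_\n)=\frac{\Gamma_n(e^{-h}\widetilde\mu_\n)}{\E\,e^{-X(h)}}\geq\frac12\exp\Big(-\frac14+\sigma(\tilde f,h)-\frac12\sigma(h)+o(1)\Big).
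\]
Partial sums of the Chebyshev series of $\tilde f$ make the exponent arbitrarily large.

Suppose instead that $\mu$ has a singular part. Write $\widetilde\mu_\n=\widetilde\mu_\n^a+\widetilde\mu_\n^s$, and let $K_n$ be the reproducing kernel of the polynomials of degree less than $n$ in $L^2(\widetilde\mu^a_\n)$. Since $\det(1+M)\geq\operatorname{tr}M$ for $M\geq0$,
\[
\Gamma_n(\widetilde\mu_\n)\geq\Gamma_n(\widetilde\mu_\n^a)\int K_n(t,t)\,d\widetilde\mu_\n^s(t).
\]
For $2m<n$ we have $1/K_n(t,t)\leq\int(1-(s-t)^2/4)^{2m}d\widetilde\mu_\n^a(s)$. The measures $\widetilde\mu_\n^a$ are uniformly absolutely continuous, so $K_n(t,t)\to\infty$ uniformly on $[-1,1]$. The masses of $\widetilde\mu_\n^s$ are bounded below, and the claim follows.
\end{proof}

\begin{lemma}
The conclusion of Theorem~\ref{thm:fact} is valid.
\end{lemma}

\begin{proof}
Let $\lambda_j:=\sum_k\delta_{x_{j,k}}$ and $X_j:=\lambda_j-|\n|\omega_{\n,j}$. The logarithm of the middle product in \eqref{Z} is
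\[
-\sum_{i<j}a_{ij}I(\lambda_i,\lambda_j)=B(\vec X)-\sum_jn_j\lambda_j(Q_{\n,j})+|\n|^2\sum_{i<j}a_{ij}I(\omega_{\n,i},\omega_{\n,j}),
\]
where $B(\vec\nu):=-\sum_{i<j}a_{ij}I(\nu_i,\nu_j)$. So the asserted formula holds exactly with $\E\,e^{B(\vec X)}$ in place of $C+o(1)$, the expectation being taken over independent ensembles for the measures $e^{-n_jQ_{\n,j}}\mu_j$. Since $\sum_jI(\nu_j)-B(\vec\nu)=\mathcal E(\vec\nu)$, Theorem~\ref{thm:vw} applies. Together with Proposition~\ref{prop:det}, it shows that this expectation tends to $C$.
\end{proof}

\section{Ensembles with Varying Weights}\label{sec:vw}

\subsection{Quadratic Interactions}

Let $Q_n\to Q$ analytically on $\Delta$, where $Q$ is one-cut, and keep the notation of Proposition~\ref{prop:stab}. We call the sequence $(Q_n,\mu_n)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $\mu_n=\mu$, the convex hull of the support of $\mu$ is $\Delta$, and $\mu$ is uniformly Szeg\H{o} on $S$;
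\item[(B)] both edges are hard, $\mu_n\to\mu$ weak$^*$ on $\Delta$, and $\log\mu_n'\to\log\mu'$ in $L^1(\omega_\Delta)$.
\end{itemize}
The associated \emph{ensemble} is the probability measure proportional to the integrand of \eqref{Hankel} for $e^{-nQ_n}\mu_n$. Its \emph{fluctuation} is $X:=\sum_k\delta_{x_k}-n\omega_n$. The index may run over a subsequence, since the missing terms can be filled in with $(Q,\mu)$. For multi-indices one passes to subsequences along which every $n_j$ increases.

\begin{theorem}\label{thm:vw}
Let $X_1,\dots,X_d$ be the fluctuations of independent admissible ensembles of sizes $n_j\to\infty$ on intervals $\Delta_j$, with limiting supports $S_j$ and limiting measures $\mu_j$. Let $b_{\n,ij}(s,t)=b_{\n,ji}(t,s)$ converge analytically on $\Delta_i\times\Delta_j$ to $b_{ij}$, and let $h_{\n,j}\to h_j$ analytically on $\Delta_j$. Put $B_\n(\vec\nu):=\sum_{i,j}\iint b_{\n,ij}\,d\nu_id\nu_j$, and assume that the limiting form satisfies
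\[
B(\vec\nu)\leq\theta\sum_jI(\nu_j)
\]
for some $\theta<1$ and all neutral $\nu_j$ on $\Delta_j$. Then $\E\,e^{pB_\n(\vec X)}\lesssim1$ for some $p>1$, and $\E\exp\big(B_\n(\vec X)+\sum_jX_j(h_{\n,j})\big)$ tends to
\[
\det(1-\B)^{-1/2}\exp\Big(\frac12\big\langle\eta,\B(1-\B)^{-1}\eta\big\rangle+\Big\langle\eta+\frac{\tilde\eta}2,(1-\B)^{-1}\tilde\eta\Big\rangle\Big).
\]
Here $\B_{(i,k),(j,l)}=2\iint b_{ij}\,d\nu_k^{S_i}d\nu_l^{S_j}$, $\eta_{j,k}=\nu_k^{S_j}(\log\mu_j')$ and $\tilde\eta_{j,k}=\nu_k^{S_j}(h_j)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:vw}}

We begin with one admissible ensemble. For $h\in C(\Delta)$, let $P_{n,h}$ be the $n$-th monic orthogonal polynomial of $e^{h-nQ_n}\mu_n$, and put $L_z(x):=\log(z-x)$. By \cite[Theorem~4.2]{ADY} in case (A), and \cite[Theorem~4.1]{ADY} in case (B),
\begin{equation}\label{ADY}
P_{n,h}(z)e^{-n\omega_n(L_z)}\to\frac{G(\infty)}{G(z)}\quad\text{locally uniformly in }\overline\C\setminus\Delta.
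\end{equation}
Here $G$ is the outer function in $\overline\C\setminus S$ whose squared modulus on $S$ is the density of $e^h\mu$ with respect to $\omega_S$.

Apart from (A) or (B), those theorems require three things. The densities $\omega_n'$ must be equicontinuous inside $S$. They must lie between two integrable powers of the distance to $\partial S_n$, the upper exponent being positive at endpoints interior to $\Delta$. Lastly, $2V^{\omega_n}+Q_n-\ell_n$ must be comparable to a fixed positive power of the distance to $S_n$. Proposition~\ref{prop:stab} supplies all three.

Let $S=[-1,1]$ and $z=(\phi+1/\phi)/2$ with $|\phi|<1$. Up to constants, $L_z=-2\sum_k\phi^kT_k/k$ and $\log\sqrt{1-x^2}=-\sum_kT_{2k}/k$. It follows, for any $S$, that
\begin{equation}\label{G}
\log\frac{G(\infty)}{G(z)}=\sigma_S(h+\log\mu',L_z)+\frac12\sigma_S(L_z).
\end{equation}

Below, $U$ denotes the interior of an ellipse with foci at the endpoints of $\Delta$. The space $\mathcal A_U$ consists of the bounded analytic functions in $U$ that are real on $\Delta$, with the uniform norm $\|\cdot\|_U$. Put $\Lambda_n(h):=\log\E\,e^{X(h)}$, and let $\Var_h$ be the variance in the ensemble for $e^{h-nQ_n}\mu_n$.

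\begin{lemma}\label{lem:clt}
For $g\in\mathcal A_U$ and $h\in C(\Delta)$,
\begin{equation}\label{apriori}
\Var_hX(g)\leq|\Delta|^2\max_\Delta|g'|^2,\qquad|\E\,X(g)|\leq C_U\|g\|_U.
\end{equation}
Moreover, $\Lambda_n(h)\to\Lambda(h):=\sigma_S(\log\mu',h)+\frac12\sigma_S(h)$ uniformly on compact subsets of $\mathcal A_U$.
\end{lemma}

\begin{proof}
Let $K_n$ be the Christoffel--Darboux kernel of the measure in question, and let $\mathsf a_n\leq|\Delta|$ be its off-diagonal recurrence coefficient. Integrals in this paragraph are taken with respect to that measure. The first bound follows from
\[
2\Var_hX(g)=\iint(g(x)-g(y))^2K_n^2(x,y),\qquad\iint(x-y)^2K_n^2(x,y)=2\mathsf a_n^2.
\]
Let $z_k$ be the zeros of $P_{n,0}$ and $l_k$ the corresponding fundamental Lagrange polynomials, scaled to be orthonormal. Then $K_n(x,x)=\sum_kl_k^2(x)$, $\int xl_k^2=z_k$ and $\sum_k\int(x-z_k)^2l_k^2=\mathsf a_n^2$. By Taylor's formula, $\E\sum_kg(x_k)$ differs from $\sum_kg(z_k)$ by at most $|\Delta|^2\max_\Delta|g''|$. By \eqref{ADY} and the argument principle, $\sum_kg(z_k)-n\omega_n(g)=O(\|g\|_U)$. This proves \eqref{apriori}. As a consequence, the $\Lambda_n$ are uniformly Lipschitz on bounded subsets of $\mathcal A_U$.

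Consider the set of those $g\in\mathcal A_U$ for which
\[
\Lambda_n(h+g)-\Lambda_n(h)\to\Lambda(h+g)-\Lambda(h)\quad\text{for every }h\in\mathcal A_U.
\]
It is a closed additive group that contains the constants. By Heine's formula, $P_{n,h}(z)$ is the mean of $\prod_k(z-x_k)$ in the ensemble for $e^{h-nQ_n}\mu_n$. Hence \eqref{ADY} and \eqref{G} say that the group contains $L_z$ for all large real $z$. It then contains $t/(z-x)=\lim_kk(L_{z+t/k}-L_z)$ for every real $t$, and so the closed linear span of these functions. This span includes the polynomials. Any function in $\mathcal A_U$ is a uniform limit of polynomials on a smaller ellipse, which finishes the proof.
\end{proof}

The bound \eqref{apriori} is too crude to control $e^{B_\n}$ when the intervals are close to each other. For this we need the sharp quadratic term, uniformly in $h$.

\begin{lemma}\label{lem:sg}
Given $U$ and $\varepsilon>0$, for all large $n$ and all $h\in\mathcal A_U$,
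\[
\Lambda_n(h)\leq\E\,X(h)+\frac12\sigma_\Delta(h)+\varepsilon\|h\|_U^2.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a subsequence for $h_n=t_ng_n$, where $\|g_n\|_U=1$ and $t_n>0$. We may assume that $g_n\to g$ analytically on $\Delta$ and that $t_n/n\to t\in[0,\infty]$. We show in each case that
\begin{equation}\label{goal}
\limsup t_n^{-2}\big(\Lambda_n(h_n)-\E\,X(h_n)\big)\leq\tfrac12\sigma_\Delta(g),
\end{equation}
which is a contradiction. If $t=\infty$, this follows from $|X(h_n)|\leq2nt_n$.

Let $t=0$. By Taylor's formula, the expression under the limit equals $\frac12\Var_{s_nh_n}X(g_n)$ for some $s_n\in[0,1]$. The sequence $(Q_n-s_nh_n/n,\mu_n)$ is admissible and has the same limit. Lemma~\ref{lem:clt}, applied to it, gives convergence of Laplace transforms and hence of variances. Together with \eqref{apriori}, this shows that the variance tends to $\sigma_S(g)$. By \eqref{sigma}, $\sigma_S(g)\leq\sigma_\Delta(g)$.

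Let $0<t<\infty$. Since $\omega$ has bounded density with respect to $\omega_S$, Jensen's inequality with respect to $\omega^{\otimes n}$ gives
\[
\liminf n^{-2}\log H_n(e^{-nQ_n}\mu_n)\geq-I(\omega)-\omega(Q).
\]
Bounding the integrand of \eqref{Hankel} by its maximum, we obtain from \cite[Theorem~III.1.3]{ST} that
\[
\limsup n^{-2}\log H_n(e^{h_n-nQ_n}\mu_n)\leq-I(\nu)-\nu(Q-tg),
\]
where $\nu$ is the equilibrium measure in the field $Q-tg$. The equilibrium conditions for $\omega$ give $I(\nu)+\nu(Q)-I(\omega)-\omega(Q)\geq I(\nu-\omega)$. Therefore
\[
\limsup n^{-2}\Lambda_n(h_n)\leq(\nu-\omega)(tg)-I(\nu-\omega)\leq\tfrac12t^2\sigma_\Delta(g).
\]
As $\E\,X(h_n)=O(n)$, we again arrive at \eqref{goal}.
\end{proof}

\begin{lemma}
The conclusions of Theorem~\ref{thm:vw} are valid.
\end{lemma}

\begin{proof}
Put $\xi_{j,k}:=2X_j(T_k^{\Delta_j})/\sqrt k$. Chebyshev expansion of the kernels gives $B_\n(\vec X)=\frac12\langle\xi,\mathcal M_\n\xi\rangle$, where the entries of $\mathcal M_\n$ are $O(r^{k+l})$ for some $r<1$. The limit of $\mathcal M_\n$ is at most $\theta$ as an operator. Hence there are $p>1$ and $\theta'\in(0,1)$ such that the positive part $\mathcal P_\n$ of $p\mathcal M_\n$ has norm at most $\theta'$ for large $\n$. The diagonal entries of $\mathcal P_\n$ do not exceed the square roots of those of $p^2\mathcal M_\n^2$, so they are $O(r^k)$.

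Let $y$ be an independent centered Gaussian sequence with covariance $\mathcal P_\n$, and put $|y|_*^2:=\sum r^{-k/2}y_{j,k}^2$. Then $\E_y|y|_*^2\lesssim1$. The functions $g_j:=2\sum_ky_{j,k}T_k^{\Delta_j}/\sqrt k$ satisfy
\[
\sum_jX_j(g_j)=\langle y,\xi\rangle,\qquad\sum_j\sigma_{\Delta_j}(g_j)=|y|^2,\qquad\|g_j\|_{U_j}\lesssim|y|_*,
\]
provided the ellipses $U_j$ are thin enough. By Lemma~\ref{lem:sg} and \eqref{apriori}, for every $\varepsilon>0$ and large $\n$,
\[
\E\,e^{pB_\n(\vec X)}\leq\E\,e^{\frac12\langle\xi,\mathcal P_\n\xi\rangle}=\E_y\E\,e^{\langle y,\xi\rangle}\leq C_\varepsilon\E_y\exp\Big(\frac12|y|^2+\varepsilon|y|_*^2\Big).
\]
The last expectation equals $\det(1-\mathcal P_\n-2\varepsilon\mathcal D_\n)^{-1/2}$ for a non-negative operator $\mathcal D_\n$ of trace $\E_y|y|_*^2$. It is bounded when $\varepsilon$ is small. This proves the first claim.

By Lemma~\ref{lem:clt}, the functionals $X_j$ converge, in the sense of finite-dimensional distributions, to $\sum_k(\eta_{j,k}+\mathsf g_{j,k})\nu_k^{S_j}$ with independent standard normal $\mathsf g_{j,k}$. By \eqref{apriori}, $\E\,\xi_{j,k}^2\lesssim r^{-k/2}$, so the tails of the series for $B_\n(\vec X)$ are uniformly small in $L^1$. Thus the exponent in the theorem converges in law to
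\[
\tfrac12\langle\eta+\mathsf g,\B(\eta+\mathsf g)\rangle+\langle\eta+\mathsf g,\tilde\eta\rangle.
\]
The exponentials are uniformly integrable by the first claim, Lemma~\ref{lem:clt} and H\"older's inequality. Evaluation of the limiting Gaussian integral gives the stated formula.
\end{proof}

\section{Classical Ensembles}\label{sec:cl}

\subsection{An Exponential Bound}

Consider the $n$-point ensemble for $e^{-nQ^0}dt$ on $J^0$ in one of the cases \eqref{models}, and let $X:=\sum_k\delta_{t_k}-n\omega^0$.

\begin{theorem}\label{thm:cl}
\emph{(a)} With probability tending to $1$, all the points lie in any given neighborhood of $[-1,1]$.

\emph{(b)} $\E\,e^{X(g)}\lesssim1$ uniformly over compactly supported $g$ with $[g]_\R\leq1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cl}}

Let $P_k$ and $L_k$ be the Legendre and Laguerre polynomials, and let $h_k$ be the orthonormal Hermite functions. In the three cases put, respectively,
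\[
\psi_k(t):=\sqrt{n/2}\,P_k(t),\quad\sqrt n\,(-1)^kL_k(2n(1+t))e^{-n(1+t)},\quad(n/2)^{1/4}h_k(\sqrt{2n}\,t).
\]
Set $u:=\psi_n-\psi_{n-1}$, $v:=\psi_n+\psi_{n-1}$ and $M:=\varkappa n$, and let $K$ be the correlation kernel with respect to Lebesgue measure. The differentiation formulas and the Christoffel--Darboux formula \cite{Sz} take the same form in all cases:
\begin{equation}\label{ode}
Au'=M(1-t)v,\qquad Av'=-M(1+t)u,\qquad K(s,t)=\frac{u(s)v(t)-v(s)u(t)}{2(s-t)}.
\end{equation}
In particular, $2AK(t,t)=M((1-t)v^2+(1+t)u^2)$.

Let $\delta_\pm$ be $n^{-2}$ if the edge $\pm1$ is hard and $n^{-2/3}$ if it is soft. Put
\[
J_n:=[-1+\delta_-,1-\delta_+],\qquad\Pi:=1-t^2,\qquad\varepsilon:=\frac A{M\Pi^{3/2}},\qquad r:=\Big|\frac{1-t}{1+t}\Big|^{1/2}.
\]
Let $r_n$ be $r$ truncated to the range $[\delta_+^{1/2},\delta_-^{-1/2}]$. The function $M\varepsilon$ is a product of fixed negative powers of $1\pm t$. Hence, on $J_n$ and for $k=1,2$,
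\begin{equation}\label{eps}
\varepsilon\leq1,\qquad|\varepsilon'|\lesssim\frac\varepsilon\Pi,\qquad|(A\varepsilon')'|\lesssim\frac{A\varepsilon}{\Pi^2},\qquad\Big|\int_0^t\frac{\varepsilon^k}\Pi\Big|\lesssim\varepsilon^k(t).
\end{equation}
Finally, let $G$ be the distribution function of the signed measure $\E X=K(t,t)dt-n\,d\omega^0$.

\begin{lemma}\label{lem:uv}
On $J^0$ we have $u^2\lesssim r_n$ and $v^2\lesssim1/r_n$. Moreover,
\begin{equation}\label{tail}
\delta_\pm|G'(t)|\lesssim|\tau|^{-1/2}e^{-\tau/2}\quad\text{for }t=\pm(1+\delta_\pm\tau),\ \tau\geq-1.
\end{equation}
\end{lemma}

\begin{proof}
On $J_n$ put $\Phi:=\frac12(rv^2+u^2/r)$. Then $|uv|\leq\Phi$, and \eqref{ode} gives
\begin{equation}\label{Phi}
K(t,t)=\frac\Phi{\varepsilon\Pi},\qquad\Big(\Phi+\frac12\varepsilon uv\Big)'=\frac12\varepsilon'uv.
\end{equation}
By \eqref{eps} and Gronwall's inequality, $\Phi\asymp\Phi(0)$ on $J_n$. Since $\int K(t,t)dt=n$, we get $\Phi\lesssim1$. This proves the bounds on $J_n$.

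The reflection $t\mapsto-t$, together with the exchange of $u$ and $v$, preserves the form of \eqref{ode}. So it remains to consider $t=1+\delta\tau$ with $\delta=\delta_+$ and $\tau\geq-1$. Put $\tilde u:=\delta^{-1/4}u$ and $\tilde v:=\delta^{1/4}v$.

At a hard edge, the classical bounds $|P_k|\leq1$ and $|L_k(x)|\leq e^{x/2}$ give $|v|\leq2\sqrt n$. By \eqref{ode}, $u(1)=0$ and $|u(t)|\lesssim n^{3/2}(1-t)$. Thus $\tilde u$ and $\tilde v$ are bounded and $K(t,t)\lesssim n^2$.

At a soft edge, \eqref{ode} reads
\[
\frac{d\tilde u}{d\tau}=-\frac{\varkappa\tau}A\tilde v,\qquad\frac{d\tilde v}{d\tau}=-\frac{\varkappa(1+t)}A\tilde u.
\]
The solution is bounded at $\tau=-1$, hence on $|\tau|\leq1$. For $\tau>0$ the product $\tilde u\tilde v$ decreases and tends to zero, so $\tilde u$ and $\tilde v$ have the same sign. For $\tau\geq1$ both coefficients are at least $1/3$ in absolute value. Therefore $|\tilde u|+|\tilde v|\lesssim e^{-\tau/3}$, and $\delta K(t,t)\lesssim(1+|\tau|)e^{-2\tau/3}$.

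In both cases $\delta\lesssim r_n^2\lesssim\delta(1+|\tau|)$, and the density of $n\omega^0$ is $O(\delta^{-1}|\tau|^{-1/2})$ for $-1\leq\tau<0$. All the claims follow.
\end{proof}

\begin{lemma}\label{lem:mean}
It holds that $[G]_\R\lesssim1$. Consequently, $|\E\,X(g)|\lesssim[g]_\R$.
\end{lemma}

\begin{proof}
Put $w:=(v^2-u^2)/4$. By \eqref{ode}, $uv=-Aw'/M$, and $A|w|/M\lesssim\varepsilon\Pi$ on $J_n$. Integration by parts and \eqref{eps} give, on $J_n$,
\[
\int_0^t\varepsilon'uv=O(\varepsilon^2(t)),\qquad\int_0^t\frac{uv}\Pi=O(\varepsilon(t)).
\]
The density of $n\omega^0$ is $1/(\pi\varepsilon\Pi)$. Hence \eqref{Phi} yields, with a constant $\lambda=\lambda_n$ and $\Omega(t):=\int_0^td\omega^0$,
\[
G'=\lambda\Omega'-\frac{uv}{2\Pi}+O\Big(\frac\varepsilon\Pi\Big),\qquad G=G(0)+\lambda\Omega+O(\varepsilon)\qquad\text{on }J_n.
\]

To bound the two constants, we use two moments. In terms of the recurrence coefficients,
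\[
\int tK(t,t)dt=\sum_{k<n}\mathsf b_k,\qquad\int t^2K(t,t)dt=\sum_{k<n}(\mathsf a_k^2+\mathsf b_k^2+\mathsf a_{k+1}^2).
\]
In the three cases, $(\mathsf a_k^2,\mathsf b_k)$ equals
\[
\Big(\frac{k^2}{4k^2-1},0\Big),\qquad\Big(\frac{k^2}{4n^2},\frac{2k+1}{2n}-1\Big),\qquad\Big(\frac k{4n},0\Big).
\]
Summation gives $\int t\,dG=0$ and $\int t^2dG=O(1/n)$, that is, $\int G=0$ and $\int tG=O(1/n)$. By \eqref{tail}, the complement of $J_n$ contributes $O(n^{-2/3})$ to these two integrals. Also, $\int_{J_n}\varepsilon=O(n^{-2/3})$. Since $\int_{-1}^1t\Omega(t)dt>0$, it follows that $\lambda$ and $G(0)$ are $O(n^{-2/3})$. Thus $|G|\lesssim\varepsilon+n^{-2/3}$ and $|G'|\lesssim1/\Pi$ on $J_n$.

Split $G$ by a smooth partition of unity that is dyadic in the distance to $\pm1$, down to the scales $\delta_\pm$. A piece $G_k$ supported in $J_n$ at distance about $2^{-k}$ from an edge satisfies
\[
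[G_k]_\R^2\lesssim\|G_k\|_2\|G_k'\|_2\lesssim\varepsilon_k+n^{-2/3},
\]
where $\varepsilon_k$ is the size of $\varepsilon$ on its support. There are $O(\log n)$ such pieces, and the $\varepsilon_k$ grow geometrically up to $O(1)$. So their seminorms have a bounded sum. By \eqref{tail}, the two remaining pieces are bounded in $W^{1,3/2}(\R)\subset H^{1/2}(\R)$ as functions of $\tau$, and the seminorm is scale invariant. This proves the first claim. The second follows from it by Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem:cosh}
Uniformly over $[g]_\R\leq1$,
\[
\iint\frac{\cosh(g(s)-g(t))-1}{(s-t)^2}\,\frac{r(s)}{r(t)}\,dsdt\lesssim1.
\]
\end{lemma}

\begin{proof}
Substitute $(1-s)/(1+s)=x|x|$ and $(1-t)/(1+t)=y|y|$. The measure $dsdt/(s-t)^2$ is M\"obius invariant, so
\[
\frac{r(s)}{r(t)}\frac{dsdt}{(s-t)^2}=\frac{4x^2dxdy}{(x|x|-y|y|)^2}\leq\frac{16\,dxdy}{(x-y)^2}.
\]
The map $z|z|$ is quasiconformal, so the substitution changes the seminorm of $g$ by a bounded factor. After expanding the hyperbolic cosine, it is enough to prove that
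\begin{equation}\label{besov}
\int\|g(\cdot+h)-g\|_p^p\,\frac{dh}{h^2}\leq\big(C\sqrt p\,[g]_\R\big)^p,\qquad p\geq2.
\end{equation}

Put $\vartheta(x):=\min(|x|^{1/2},|x|^{-1/(2p)})$ and $a(h):=\||\xi|^{1/2}\vartheta(h\xi)\hat g(\xi)\|_2$. With $1/q=1/2-1/p$, the inequalities of Hausdorff--Young and H\"older give
\[
\|g(\cdot+h)-g\|_p\lesssim a(h)\bigg\|\frac{e^{\ic h\xi}-1}{|\xi|^{1/2}\vartheta(h\xi)}\bigg\|_q\lesssim\sqrt p\,|h|^{1/p}a(h),
\]
with absolute constants. Since $a(h)\lesssim[g]_\R$ and $\int a^2(h)dh/|h|\lesssim p\,[g]_\R^2$, we obtain \eqref{besov}.
\end{proof}

\begin{lemma}
The conclusions of Theorem~\ref{thm:cl} are valid.
\end{lemma}

\begin{proof}
Claim (a) follows by integrating \eqref{tail}. In (b) we may assume that $g$ is bounded, by truncation and Fatou's lemma. Let $T_\pm$ be the compression of multiplication by $e^{\pm g}$ to the range of the projection $K$. Then $\det T_\pm=\E\exp(\pm\sum_kg(t_k))$. The eigenvalues of $T_+T_-$ are positive, so
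\[
\log\big(\E\,e^{X(g)}\,\E\,e^{-X(g)}\big)\leq\operatorname{tr}(T_+T_-)-n=\iint\big(\cosh(g(s)-g(t))-1\big)K^2(s,t)\,dsdt.
\]
Truncation does not increase $|\log r(s)-\log r(t)|$. Hence \eqref{ode} and Lemma~\ref{lem:uv} give
\[
K^2(s,t)\lesssim\frac1{(s-t)^2}\Big(\frac{r(s)}{r(t)}+\frac{r(t)}{r(s)}\Big),
\]
and the double integral is bounded by Lemma~\ref{lem:cosh}. Finally, $\E\,e^{-X(g)}\geq e^{-\E X(g)}\gtrsim1$ by Jensen's inequality and Lemma~\ref{lem:mean}.
\end{proof}

\end{document}
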